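\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ray}{\operatorname{Ray}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\hR}{\widehat{\R}^2}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\law}{\overset{\rm law}\longrightarrow}

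\begin{document}

\title[Near-maxima of the DGFF in arbitrary sets]{Near-maxima of the two-dimensional Discrete Gaussian Free Field in arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the near-maximal values of the Discrete Gaussian Free Field in an arbitrary sequence of sets $V_N\subsetneq\Z^2$. For discretizations of nice bounded domains, Biskup, Gufler and Louidor proved that the near-extremal process tends to the product of a critical chaos measure and the Rayleigh law, jointly with the extremal process and the field. We show that this holds locally, with no geometric assumption, as soon as the field converges. The total mass is tight if and only if an explicit sum over the diagonal of the Green function is bounded, and in that case we determine all subsequential limits. Thin parts of $V_N$ contribute a deterministic term, in which the Rayleigh law is replaced by a one-parameter family of laws. For an open set $D$ with conformal radius $r^D$, the convergence holds globally if and only if $\int_D (r^D)^2\log(\e+1/r^D)<\infty$.
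\end{abstract}

\maketitle

\section{Introduction}

The large values of the two-dimensional Discrete Gaussian Free Field (DGFF) are by now well understood, provided that the field lives in a regular domain. For $V\subsetneq\Z^2$, the DGFF $h^V$ is the centered Gaussian field whose covariance $G^V(x,y)$ is the mean time that simple random walk from $x$ spends at $y$ before leaving $V$. It vanishes off $V$. For $N\ge3$ put
\[
g:=2/\pi,\qquad \alpha:=2/\sqrt g,\qquad n:=\log N,\qquad m_N:=2\sqrt g\,n-\tfrac34\sqrt g\log n .
\]
Given sets $V_N\subsetneq\Z^2$, the \emph{extremal} and \emph{near-extremal} processes are
\begin{equation}
\eta_N:=\sum_{x\in V_N}\delta_{x/N}\otimes\delta_{h^{V_N}_x-m_N},\qquad
\zeta_N:=\frac1n\sum_{x\in V_N}\e^{\alpha(h^{V_N}_x-m_N)}\,\delta_{x/N}\otimes\delta_{(m_N-h^{V_N}_x)/\sqrt n}.
\end{equation}

Let $\mathfrak D$ be the class of bounded open sets with finitely many boundary components, none of them a point. The classical setting is $D\in\mathfrak D$ and
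\begin{equation}\label{e:DN}
V_N=D_N:=\{x\in\Z^2:\dd_\infty(x/N,D^{\rm c})>1/N\}.
\end{equation}
For squares, Bramson and Zeitouni \cite{BZ} proved tightness of the centered maximum, and Bramson, Ding and Zeitouni \cite{BDZ} proved its convergence. Biskup and Louidor \cite{BL1,BL2,BL3} showed that $\eta_N$ tends to a cluster process directed by the critical Liouville Quantum Gravity measure $Z^D$. Biskup, Gufler and Louidor \cite[Theorem 2.3]{BGL} then proved that $\zeta_N$ tends to a multiple of $Z^D\otimes\Ray$, where
\[
\Ray(\dd t):=1_{\{t>0\}}\,t\,\e^{-t^2/(2g)}\dd t .
\]
Their convergence is joint with that of $\eta_N$ and of the field, and $Z^D$ is the critical chaos of the limit field. For branching random walks, the Rayleigh law appears in the work of Madaule \cite{Mad}.

The geometry of $D_N$ enters \cite{BGL} through a comparison of $G^{D_N}(x,x)$ with the logarithm of the distance to the boundary. This comparison fails when there are small holes. Even for $D\in\mathfrak D$, the behavior near the boundary is left open in \cite[Remark 2.4]{BGL} for discretizations other than \eqref{e:DN}. Holes in the bulk also violate the covariance assumptions of the general theory of Ding, Roy and Zeitouni \cite{DRZ}. Moreover, as is known from the continuum \cite{DMM}, a limit of Green functions of perforated sets need not be the Green function of an open set. In unbounded sets there is the further possibility that mass escapes to infinity.

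Our aim is to describe the joint limit for \emph{all} sequences $V_N$, taking the result of \cite{BGL} for squares as an input. We prove three things. First, the conclusion of \cite{BGL} holds locally whenever the field converges. This condition is necessary, since it is part of the conclusion. Second, we give a necessary and sufficient condition for tightness of the total mass of $\zeta_N$. Third, under that condition we find all limit points, including the mass at infinity. The Rayleigh law then persists whenever $|V_N|\le N^2\e^{o(\sqrt{\log N})}$, and this threshold is sharp. Beyond it one sees a crossover towards the behavior of independent variables. A related crossover for the maximum of hierarchical models was studied by Kistler and Schmidt \cite{KS}.

\section{Main results}

Throughout, the sets $V_N\subsetneq\Z^2$ are arbitrary, and $N$ may run through a subsequence. We write $|x|$ for the sup-norm of a vector, $|\mu|$ for the total mass of a positive measure, and $\la\mu,f\ra:=\int f\dd\mu$. We set $\overline\R:=[-\infty,\infty]$, and $\hR:=\R^2\cup\{*\}$ is the one-point compactification of the plane.

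Let $\mathcal M$ be the space of compactly supported signed measures on $\R^2$ whose total variation has finite logarithmic energy. For $\rho\in\mathcal M$ put $h_N(\rho):=\int h^{V_N}_{\lfloor Nx\rfloor}\rho(\dd x)$. A function $f$ is identified with $f(x)\dd x$.

\begin{definition}
The fields $h_N$ \emph{converge} if $\Var h_N(f)$ has a finite limit for each $f\in C^\infty_{\rm c}(\R^2)$.
\end{definition}

In this case $h_N$ tends in law, in the product space $\R^{\mathcal M}$, to a centered Gaussian field $h$ (Lemma \ref{l:field}). Let $h_\tau(x)$ be its average over the circle of radius $\e^{-\tau}$ about $x$, and set
\begin{equation}
Z^h_\tau(\dd x):=\alpha\sqrt\tau\,\e^{-2\tau}\,\e^{\alpha h_\tau(x)}\,\dd x .
\end{equation}
If $h$ is the continuum GFF in $D\in\mathfrak D$, then away from $\partial D$ these are the measures that define $Z^D$ in \cite{BGL}.

Let $c_0:=(2\gamma_{\rm Euler}+\log 8)/\pi$ and $c_\star:=\e^{2c_0/g}/(2\sqrt g)$. Let $\bar c$ be the constant and $\nu$ the cluster law on $[0,\infty)^{\Z^2}$ from \cite{BL3,BGL}. For a measure $\mu$, we write $\Cl(\mu)$ for the law of $\sum_i\sum_{z\in\Z^2}\delta_{x_i}\otimes\delta_{s_i-\phi^i_z}$, where $(x_i,s_i,\phi^i)$ are the points of a Poisson process of intensity $\bar c\,\mu\otimes\e^{-\alpha s}\dd s\otimes\nu$.

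\begin{theorem}[Local convergence]\label{t:local}
Suppose that the fields $h_N$ converge, with limit $h$. Then $Z^h_\tau$ converges vaguely in probability, as $\tau\to\infty$, to a Radon measure $Z^h$, and
\begin{equation}\label{e:main}
(\zeta_N,\eta_N,h_N)\ \law\ \bigl(c_\star Z^h\otimes\Ray,\ \eta,\ h\bigr),
\end{equation}
where, given $h$, the process $\eta$ has law $\Cl(Z^h)$. The first two coordinates carry the vague topologies on $\R^2\times\overline\R$ and $\R^2\times(-\infty,\infty]$.
\end{theorem}

If the sets $V_N/N$ are uniformly bounded, this includes convergence of the total mass. For the general case, define
\begin{equation}
R^V(x):=\e^{G^V(x,x)/g},\qquad k_N(R):=\log(\e+N/R),\qquad \Psi_N(R):=\frac{R^2}{N^4}\bigl(k_N(R)\wedge\sqrt n\bigr).
\end{equation}
For $x\in V$, the number $R^V(x)$ is a discrete conformal radius, and $\E\,\e^{\alpha h^V_x}=R^V(x)^2$. Write $R_N:=R^{V_N}$ and
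\[
I_N:=\sum_{x\in V_N}\Psi_N(R_N(x)).
\]

\begin{theorem}[Tightness]\label{t:tight}
The masses $|\zeta_N|$ are tight if and only if $\sup_N I_N<\infty$. They tend to zero in probability if and only if $I_N\to0$.
\end{theorem}

The limit is determined by the following deterministic data, modeled on the concentration-compactness principle of Lions \cite{Lions}.

\begin{definition}\label{d:profile}
The sequence $V_N$ has \emph{profile} $((h^j)_{j\ge0},\sigma)$ if $\sup_NI_N<\infty$ and there are finitely or countably many sequences $x^0_N=0,x_N^1,\dots$ in $\Z^2$, with $|x^i_N-x^j_N|/N\to\infty$ for $i\ne j$, such that:
\begin{enumerate}
\item[(a)] for each $j$, the fields associated with $V_N-x^j_N$ converge, with limit $h^j$;
\item[(b)] for each $\ep>0$ there is $K$ such that, for large $N$, every $x\in V_N$ with $R_N(x)\ge\ep N$ is within $KN$ of some $x^j_N$ with $j\le K$;
\item[(c)] as $N\to\infty$ and then $\ep\downarrow0$, the measures
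\[
\sum_{x\in V_N:\,R_N(x)<\ep N}\Psi_N(R_N(x))\,\delta_{k_N(R_N(x))/\sqrt n}
\]
approach $\sigma$ in the weak topology on $[0,\infty]$.
\end{enumerate}
\end{definition}

For $0<a<\infty$ set
\begin{equation}
\pi_a(\dd t):=1_{\{t>0\}}\frac{\sinh(\alpha at)}{a\wedge1}\,\e^{-2a^2-t^2/(2g)}\dd t,\qquad
\lambda(a):=\frac{\alpha}{c_\star}(a\vee1)\,\e^{-2a^2}.
\end{equation}
Both extend continuously to $a\in[0,\infty]$, with $\pi_0=\alpha\Ray$, $\pi_\infty=\delta_{+\infty}$ and $\lambda(\infty)=0$.

\begin{theorem}[All limit points]\label{t:global}
If $\sup_NI_N<\infty$, then every subsequence of $V_N$ has a further subsequence with a profile. Suppose that $V_N$ has profile $((h^j),\sigma)$, take the $h^j$ independent, and put
\[
\widehat Z:=Z^{h^0}+\Bigl(\sum_{j\ge1}|Z^{h^j}|\Bigr)\delta_* .
\]
Then $\widehat Z$ is a.s.\ finite and, in the vague topologies on $\hR\times\overline\R$ and $\hR\times(-\infty,\infty]$,
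\begin{equation}
(\zeta_N,\eta_N,h_N)\ \law\ \Bigl(c_\star\widehat Z\otimes\Ray+\delta_*\otimes\int\pi_a\,\sigma(\dd a),\ \ \eta,\ \ h^0\Bigr),
\end{equation}
where, given $(h^j)$, the process $\eta$ has law $\Cl\bigl(\widehat Z+\la\sigma,\lambda\ra\delta_*\bigr)$.
\end{theorem}

\begin{remark}
For a fixed finite set $V$ we have $I_N\ge N^{-4}|V|$, $I_{N+1}\asymp I_N$ and $I_N\to0$. So any sequence of finite sets of diverging cardinality admits scales $N\to\infty$ with $I_N\asymp1$, and Theorem \ref{t:global} applies to it. If $\widehat Z=0$ and $\sigma$ is carried by $\{\infty\}$, then $\eta=0$. The maximum then lies far below $m_N$, and we do not determine its law.
\end{remark}

Now let $D\subset\R^2$ be any open set with non-polar complement. Let $\widehat G^D$ be the Green function of $-\frac14\Delta$ in $D$, and let $r^D(x):=\lim_{y\to x}\|x-y\|_2\,\e^{\widehat G^D(x,y)/g}$.

\begin{corollary}[Integral test]\label{c:open}
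Let $V_N\subseteq D_N$, with $D_N$ as in \eqref{e:DN}. Suppose that, for each compact $\mathcal K\subset D$, the set $V_N$ eventually contains $N\mathcal K\cap\Z^2$. Then $h_N$ converges to the GFF $h^D$ in $D$, and $Z^D:=Z^{h^D}$ is carried by $D$. If
\begin{equation}\label{e:test}
\int_D r^D(x)^2\log\bigl(\e+1/r^D(x)\bigr)\,\dd x<\infty,
\end{equation}
then $|Z^D|<\infty$ a.s.\ and \eqref{e:main} holds with $\hR$ in place of $\R^2$. Otherwise $|Z^D|=\infty$ a.s., and both $|\zeta_N|$ and $\sup h^{V_N}-m_N$ tend to infinity in probability.
\end{corollary}

Every bounded open set satisfies \eqref{e:test}, so the restriction in \cite[Remark 2.4]{BGL} can be dropped. The horn $\{x_1>1,\ |x_2|<x_1^{-p}\}$ satisfies it exactly when $p>1/3$, so infinite area is allowed.

\begin{corollary}[Range of the Rayleigh law]\label{c:ray}
Let $\sup_NI_N<\infty$. All limit points of $\zeta_N(\R^2\times\cdot\,)$ are random multiples of $\Ray$ if and only if, for each $\ep>0$, the sites with $R_N(x)\le N\e^{-\ep\sqrt n}$ contribute $o(1)$ to $I_N$. This holds if $|V_N|\le N^2\e^{o(\sqrt n)}$. For each $a\in(0,\infty)$ it fails for some rectangles with $|V_N|=N^2\e^{(2a+o(1))\sqrt n}$. Every finite measure on $[0,\infty]$ occurs as $\sigma$ in some profile.
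\end{corollary}

Section \ref{s:prelim} collects the facts that we quote and the potential theory that replaces regularity of the domain. Section \ref{s:red} reduces the field in a general set to independent fields in squares. Section \ref{s:small} computes the contribution of one small square. The results above are proved in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

Constants $c,C$ may change from line to line. For a random variable $Y$ we write $\|Y\|_0:=\E(1\wedge|Y|)$, which is subadditive in $Y$.

\subsection{Gibbs--Markov property}
For $U\subseteq V$ we have $h^V=h^U+\psi$ with independent summands. The \emph{binding field} $\psi$ is harmonic in $U$ and has covariance
\begin{equation}\label{e:GM}
G^V(x,y)-G^U(x,y)=E_x\,G^V(\mathsf X_U,y),
\end{equation}
where $\mathsf X_U$ is the first position of the walk outside $U$. Since $h^U-\psi$ also has the law of $h^V$, convexity gives the standard symmetrization bound
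\begin{equation}\label{e:sym}
\PP\Bigl(\sum_{x\in E}\e^{\alpha h^V_x}\ge y\Bigr)\ge\frac12\,\PP\Bigl(\sum_{x\in E}\e^{\alpha h^U_x}\ge y\Bigr),\qquad E\subseteq\Z^2 .
\end{equation}

\subsection{The field in a square}
Let $\Lambda_L:=(0,L)^2\cap\Z^2$ and $\ell:=\log L$. This is a translate of the discretization \eqref{e:DN} of the unit square at scale $L+2$. Its \emph{$\ep$-bulk} consists of the sites at distance at least $\ep L$ from the complement. In this subsection $h,G,R$ refer to $\Lambda_L$, and $r$ to the unit square. It is classical (see \cite{LL} and \cite[Lemma 3.1]{BGL}) that
\[
G(x,y)\le g\log^+\frac{L}{1+|x-y|}+C .
\]
In the $\ep$-bulk the reverse inequality holds with $-C_\ep$ in place of $C$. There we also have $G\ge c_\ep$ and $R(x)=(\e^{c_0/g}+o(1))L\,r(x/L)$. For $x$ in the bulk, the density of $h_x-m_L$ is
\begin{equation}\label{e:dens}
p_x(v)=\frac{R(x)^2\,\ell^{3/2}}{L^4\sqrt{2\pi G(x,x)}}\exp\Bigl\{-\alpha v-\frac{(v+m_L-\alpha G(x,x))^2}{2G(x,x)}\Bigr\}\le \frac{C\ell}{L^2}\,\e^{-\alpha v-cv^2/\ell},
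\end{equation}
where we used $m_L-\alpha G(x,x)=O(1+\log\ell)$. We quote four further facts.

\begin{itemize}
\item[(F1)] (\cite[Theorem 2.3 and Section 2]{BGL}; see also \cite{DRSV,JS,BL2}.) For $V_N=\Lambda_N$ the convergence \eqref{e:main} holds. The limit field is the GFF in the unit square, and the limit measure $Z$ is the limit in probability of the measures $Z_\tau$ inside the square. It is finite, a.s.\ does not charge a given Lebesgue-null set, and satisfies $\E(Z(U)\e^{-\theta|Z|})\sim\log(1/\theta)\int_Ur^2$ as $\theta\downarrow0$, for open $U$.
\item[(F2)] (\cite[Lemma 3.8]{BDZ}; also \cite[Proposition 1.1]{DRZ}.) For $u\ge0$ and $E\subseteq\Lambda_L$,
\begin{align*}
\PP(\max h\ge m_L+u)&\le C(1+u)\e^{-\alpha u-cu^2/\ell},\\
\PP(\max\nolimits_Eh\ge m_L+u)&\le C(|E|/L^2)^{1/2}(1+u)\e^{-\alpha u}.
\end{align*}
\item[(F3)] (\cite{GL}, as stated in \cite[Lemma 3.9]{BGL}.) For $x$ in the $\ep$-bulk and $u,s\ge0$,
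\[
q_x(u,s):=\PP(\max h\le m_L+u\mid h_x=m_L+u-s)\le C_\ep(1+u)(1+s)/\ell .
\]
\item[(F4)] (\cite[Theorem 1.1]{DZ}.) For each $b$, the probability that there are $x,y$ with $K\le|x-y|\le L/K$ and $h_x,h_y\ge m_L-b$ tends to zero as $L\to\infty$ and then $K\to\infty$.
\end{itemize}

From (F1) we get, for $f\ge0$ constant on the squares of a finite grid and $\theta\downarrow0$,
\begin{equation}\label{e:Lap}
\E\bigl(1-\e^{-\theta\la Z,f\ra}\bigr)=\Bigl(\int fr^2+o(1)\Bigr)\theta\log\tfrac1\theta,\qquad
\E\bigl[(1-\e^{-\theta|Z|})^2\bigr]=o\bigl(\theta\log\tfrac1\theta\bigr).
\end{equation}
Indeed, the case $f=1$ follows by integration in $\theta$. As in \cite{BGL}, the second claim then follows from $(1-\e^{-y})^2=2(1-\e^{-y})-(1-\e^{-2y})$. For general $f$, use $y\e^{-y'}\le1-\e^{-y}\le y\e^{-y'}+(1-\e^{-y'})^2$ with $y=\theta\la Z,f\ra$ and $y'=\theta\|f\|_\infty|Z|$.

\subsection{Capacity and the Green function}
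We sort squares according to the capacity of the complement of $V$ near them. This dichotomy is borrowed from the study of Dirichlet eigenvalues; see Maz'ya and Shubin \cite{MS} and Sznitman \cite{Szn}.

Let $Q$ be a lattice square of side $L$, meaning that it has $L^2$ sites. For odd $j$, let $jQ$ be the concentric square of side $jL$. We call $Q$ an \emph{$A$-cell} for $V$ if
\begin{equation}\label{e:cell}
G^V(x,y)\le g\log^+\frac L{1+|x-y|}+A,\qquad x\in3Q,\ y\in\Z^2 .
\end{equation}
Let $\mu$ be the equilibrium measure of $3Q\setminus V$ in $7Q$. It is carried by $3Q\setminus V$, and $(G^{7Q}\mu)(y)$ is the probability that the walk from $y$ hits that set before leaving $7Q$. Put
\[
\kappa(Q):=|\mu|,\qquad \Gamma(x,y):=\log\frac{30L}{1+|x-y|},\qquad J_Q(x):=\sum_z\Gamma(x,z)^2\mu(z).
\]
On $7Q\times 7Q$ we have $\Gamma\ge1$ and $G^{7Q}\le C\Gamma$.

\begin{lemma}\label{l:cap}
\begin{enumerate}
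\item[(a)] $Q$ is a $C/\kappa(Q)$-cell. From any site of $5Q$, the walk leaves $V$ before $7Q$ with probability at least $c\kappa(Q)$.
\item[(b)] Let $B\subseteq3Q$ and write $h^B=h^{B\cap V}+\chi$. Let $x\in Q$, and let $\rho$ be a probability measure on $B$ with $\sum_y\rho(y)\Gamma(y,\cdot)\le C_0\Gamma(x,\cdot)$ on $3Q$, for instance $\rho=\delta_x$ if $x\in B$. Then $1\wedge\Var\la\rho,\chi\ra\le C J_Q(x)$, where $C$ depends only on $C_0$.
\item[(c)] $\sum_QJ_Q\le C\kappa(Q)L^2$. If $Q$ is cut into squares of side $L'$ and $\bar J_Q$ denotes the averages over these, then $\sum_Q|J_Q-\bar J_Q|\le C\kappa(Q)LL'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $G^{7Q}\ge c$ on $5Q\times3Q$. This gives the second claim, and also $\kappa(Q)\le C$. Fix $x\in3Q$ and let $M$ be the maximum of $G^V(\cdot,x)$ over the outermost layer of $5Q$. Then $G^V(\cdot,x)\le M$ off $5Q$. By the Markov property at the exit from $7Q$,
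\[
G^V(y,x)\le G^{7Q}(y,x)+\bigl(1-(G^{7Q}\mu)(y)\bigr)M .
\]
Taking $y$ in the layer gives $M\le C+(1-c\kappa(Q))M$. So $M\le C/\kappa(Q)$, and \eqref{e:cell} follows.

(b) We may assume that $J_Q(x)$ is smaller than a fixed constant. The function
\[
\Phi(y):=\sum_zG^{7Q}(y,z)\Gamma(x,z)\mu(z)
\]
is non-negative and superharmonic in $7Q$. Let $y\in3Q\setminus V$, so that $\sum_zG^{7Q}(y,z)\mu(z)=1$. If $|z-x|>2|y-x|$, then $\Gamma(y,z)\le2\Gamma(x,z)$. Such $z$ therefore contribute at most $CJ_Q(x)\le1/2$ to this sum. All other $z$ satisfy $\Gamma(x,z)\ge\Gamma(x,y)/2$. Hence $\Phi(y)\ge\Gamma(x,y)/4$, and so $G^B\rho\le C\Phi$ off $B\cap V$. By \eqref{e:GM} and superharmonicity,
\[
\Var\la\rho,\chi\ra=\sum_y\rho(y)E_y(G^B\rho)(\mathsf X_{B\cap V})\le C\la\rho,\Phi\ra\le CJ_Q(x).
\]

(c) Uniformly in $z\in 3Q$, we have $\sum_{x\in Q}\Gamma(x,z)^2\le CL^2$ and $\sum_{x\in Q}|\nabla_x\Gamma(x,z)^2|\le CL$. Sum against $\mu$, and apply the $\ell^1$ Poincar\'e inequality on each small square.
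\end{proof}

Fix a small absolute constant $\kappa_0>0$, subject to the next proof and to Section \ref{s:tight}. A \emph{dyadic} square is a set $Lz+[0,L)^2\cap\Z^2$, with $z\in\Z^2$ and $L$ a power of $2$. Call it \emph{clear} if $\kappa(Q)\le\kappa_0$. For finite $V$, the \emph{Whitney squares} are the maximal clear squares, together with the singletons of $V$ that lie in no clear square. The \emph{weight} of a square of side $L$ is
\[
w_N(L):=L^2\Psi_N(L)=(L/N)^4\bigl(k_N(L)\wedge\sqrt n\bigr).
\]
The function $\Psi_N$ is increasing, and
\begin{equation}\label{e:Psi}
\delta^2\Psi_N(R)\le\Psi_N(\delta R)\le\delta^2\log(\e/\delta)\Psi_N(R),\qquad0<\delta\le1 .
\end{equation}

\begin{lemma}\label{l:Whit}
Let $V$ be finite. The Whitney squares are disjoint, cover $V$, and are $A_0$-cells for an absolute constant $A_0$. A Whitney square $Q$ of side $L$ satisfies $R^V\le CL$ on $Q\cap V$, and at least half of its sites lie in $V$ and have $R^V\ge cL$. In particular, $\sum_{Q\cap V}\Psi_N(R^V)\asymp w_N(L)$.

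If $\sup_NI_N<\infty$, then the $V_N$ are finite, their Whitney squares have side $O(N)$, all dyadic squares of some side $L_1\asymp N$ are $A_0$-cells, and
\begin{equation}\label{e:decay}
\sum_yG^{V_N}(x,y)\le CN^2,\qquad G^{V_N}(x,y)\le C\e^{-c|x-y|/N}\ \text{ if }|x-y|\ge2N .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be clear, and apply Lemma \ref{l:cap}(b,c) with $B=3Q$. If $\kappa_0$ is small, half of the sites of $Q$ have $\Var\chi_x<1/2$. These lie in $V$, since $\Var\chi_x=G^B(x,x)\ge1$ on $B\setminus V$. They also satisfy $G^V(x,x)\ge g\log L-C$. Thus clear squares have at most $2|V|$ sites, and maximal ones exist. The dyadic parent of a Whitney square is not clear, so Lemma \ref{l:cap}(a) gives the cell property, and with it the upper bound on $R^V$.

Let $I_N$ be bounded. Then $|V_N|\le N^4I_N$, and clear squares have $w_N(L)\le C$, so $L\le CN$. Hence no dyadic square of a suitable side $L_1\asymp N$ is clear. By Lemma \ref{l:cap}(a), the walk is killed with probability at least $c\kappa_0$ each time it travels a distance $4L_1$. Also $G^{V_N}(x,y)\le C$ for $|x-y|\ge N$. These two facts give \eqref{e:decay}.
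\end{proof}

\subsection{Convergence of the field}
For $x\in\Z^2$, let $\rho_x$ be the image under $\lfloor\cdot\rfloor$ of the uniform law on the circle of radius $d:=N\e^{-\tau}$ about $x$. For $d\ge1$, the formula for the circle average of the logarithm gives
\begin{equation}\label{e:circ}
\sum_y\rho_x(y)\log(1+|y-z|)=\log(d+|x-z|)+O(1).
\end{equation}
For $f\in C_{\rm c}(\R^2)$ and $E\subseteq\Z^2$ define
\[
W_{N,\tau}(s):=\alpha\sqrt\tau\,\e^{-2\tau}N^{-2}\e^{\alpha s},\qquad Y_\tau(E):=\sum_{x\in E}f(x/N)\,W_{N,\tau}\bigl(\la\rho_x,h^V\ra\bigr).
\]

\begin{lemma}\label{l:field}
Suppose that the fields $h_N$ converge. For each compact $\mathcal K$ there is $A$ such that, for large $N$, all squares of side in $[N,2N]$ that meet $N\mathcal K$ are $A$-cells for $V_N$. Moreover, $h_N$ tends in law in $\R^{\mathcal M}$ to a Gaussian field $h$. For fixed $\tau$ we have $Y_\tau(\Z^2)\to\la Z^h_\tau,f\ra$ in law, jointly with any variables that converge jointly with $h_N$.
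\end{lemma}

\begin{proof}
Take a smooth probability density $f_0$ on the unit disk, and write $h_N(f_0)=\la\rho,h^{V_N}\ra$. Let $Q$ be a square of side $KN$ about the origin. Then $G^{7Q}\rho\le C\log K$ and $\la\rho,G^{3Q}\rho\ra\ge g\log K-C$. By \eqref{e:GM},
\[
\Var h_N(f_0)\ge\la\rho,G^{3Q}\rho\ra-\max(G^{3Q}\rho)\,\la\rho,G^{7Q}\mu\ra\ge g\log K-C-C\kappa(Q)\log^2K .
\]
The left side is bounded. So, for each large $K$, $\kappa(Q)$ is bounded below uniformly in $N$. Lemma \ref{l:cap}(a) gives the first claim.

Let $\rho\in\mathcal M$ have total mass zero. Enlarging $V_N$ to the complement of one site gives
\[
\Var h_N(\rho)\le-\iint\mathfrak a(\lfloor Nx\rfloor-\lfloor Ny\rfloor)\rho(\dd x)\rho(\dd y),
\]
where $\mathfrak a$ is the potential kernel. Since $\mathfrak a(z)=g\log\|z\|_2+c_0+o(1)$, the right side tends to $-g\iint\log\|x-y\|_2\,\rho(\dd x)\rho(\dd y)$, by dominated convergence. This energy is small when $\rho$ is the difference between an element of $\mathcal M$ and its mollification at a small scale. Convergence in $\R^{\mathcal M}$ follows.

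The same bound is uniformly small for the difference of two nearby circle measures of radius $\e^{-\tau}$. The circle averages also have locally bounded variances, by the first claim. So $Y_\tau(\Z^2)$ and $\la Z^h_\tau,f\ra$ are approximated in $L^1$ by Riemann sums over a grid that does not depend on $N$. This proves the last claim.
\end{proof}

\section{Reduction to squares}\label{s:red}

\subsection{Strategy and key bound}
We will cut a cell into small blocks and fill the holes in each block by adding an independent field. In most blocks the added field is small at most sites. What remains is a sum of independent fields in full squares and a nearly piecewise constant field, as in the coarse and fine field decomposition of \cite{BDZ}. Our errors are small only in measure, so we need a bound that tolerates this.

A \emph{test pair} consists of continuous $f_1,f_2\ge0$ on $\hR\times\overline\R$, with $f_2(x,s)=0$ for all $s$ below some level. We set
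\begin{gather*}
F(x,s):=\frac1n\e^{\alpha(s-m_N)}f_1\Bigl(\frac xN,\frac{m_N-s}{\sqrt n}\Bigr)+f_2\Bigl(\frac xN,s-m_N\Bigr),\qquad X(E):=\sum_{x\in E\cap V}F(x,h^V_x),\\
W_N(s):=\frac1n\e^{\alpha(s-m_N)}+\e^{2\alpha(s-m_N)} .
\end{gather*}
For $V=V_N$ we have $X(\Z^2)=\la\zeta_N,f_1\ra+\la\eta_N,f_2\ra$. By uniform continuity,
\begin{equation}\label{e:env}
F(x,s)\le CW_N(s),\qquad W_N(s+t)\le\e^{2\alpha|t|}W_N(s),\qquad|F(x,s+t)-F(x,s)|\le\varpi(t)W_N(s),
\end{equation}
where $\varpi(t)\le C\e^{2\alpha|t|}$ does not depend on $N$ and tends to zero with $t$. The same inequalities hold for $f(x/N)W_{N,\tau}$, with envelope $W_{N,\tau}$. The limits will be expressed through
\begin{gather*}
\mathcal C(x):=\bar c\iint\bigl(1-\e^{-\sum_zf_2(x,s-\phi_z)}\bigr)\e^{-\alpha s}\dd s\,\nu(\dd\phi),\\
\Theta(x):=c_\star\la\Ray,f_1(x,\cdot)\ra+\mathcal C(x),\qquad\Theta_a:=\la\pi_a,f_1(*,\cdot)\ra+\lambda(a)\,\mathcal C(*).
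\end{gather*}
These are continuous in $x\in\hR$ and $a\in[0,\infty]$.

\begin{lemma}[Key bound]\label{l:key}
Let $Q$ be an $A$-cell for $V$ of side $L\le AN$. Let $(\xi_x)_{x\in Q}$ be non-negative and independent of $h^V$, and put $\bar\xi:=L^{-2}\sum_x\E\xi_x$. Then
\[
\Bigl\|\sum_{x\in Q}\xi_xW_N(h^V_x)\Bigr\|_0\le C_A\,w_N(L)\,(\bar\xi^{1/5}+\bar\xi).
\]
If $\tau\ge2$ and $1\le N\e^{-\tau}\le L/10$, the same bound holds with $W_{N,\tau}(\la\rho_x,h^V\ra)$ in place of $W_N(h^V_x)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $V=3Q$.} This is a translate of $\Lambda_{L'}$ with $L'=3L+1$. Multiplying $N$ by a bounded factor changes $W_N$ and $w_N$ by bounded factors, so we may assume $L'\le N$. Put $\ell:=\log L'$ and $u:=m_N-m_{L'}$. Then $1+u\asymp k_N(L)$ and $\e^{-\alpha u}=(L'/N)^4(n/\ell)^{3/2}$. Treating $\ell\ge n/2$ and $\ell<n/2$ separately, we get for each $c>0$
\begin{equation}\label{e:uw}
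(1+u)\e^{-\alpha u}\bigl(\e^{-cu^2/\ell}+\e^{-cu}\bigr)\le Cw_N(L).
\end{equation}
For $b\ge0$ let $\mathcal E:=\{\max h^V\le m_N+b\}$. By (F2) and \eqref{e:uw}, $\PP(\mathcal E^{\rm c})\le C\e^{-\alpha b/2}w_N(L)$. By \eqref{e:dens} and (F3), for $x\in Q$ and $s\le b$,
\[
\PP(h^V_x-m_N\in\dd s,\,\mathcal E)\le CL^{-2}(1+u+b)(1+b-s)\,\e^{-\alpha(u+s)-c(u+s)^2/\ell}\dd s .
\]
Integrate $\e^{2\alpha s}$ against this, separately over $s\ge-u/2$ and $s<-u/2$. By \eqref{e:uw}, the result is at most $C\e^{2\alpha b}w_N(L)/L^2$.

If $k_N(L)\le\sqrt n$, the integral of $n^{-1}\e^{\alpha s}$ is at most $CL^{-2}(1+b)^2(1+u)\e^{-\alpha u}$, which obeys the same bound. If $k_N(L)>\sqrt n$, we use instead
\[
\E\,n^{-1}\e^{\alpha(h^V_x-m_N)}=\sqrt nN^{-4}R^V(x)^2\le Cw_N(L)/L^2 .
\]
Altogether, the quantity in the lemma is at most $Cw_N(L)(\e^{-\alpha b/2}+\e^{2\alpha b}\bar\xi)$. Choose $\e^{\alpha b}=1\vee\bar\xi^{-2/5}$.

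\emph{Step 2: circle averages, $V=3Q$.} Let $d:=N\e^{-\tau}$ and $N':=\lceil\e^\tau\rceil$. Let $Q'$ be a square of side $L''\asymp L/d$ that contains all $\lfloor x/d\rfloor$, $x\in Q$. By \eqref{e:circ}, the covariances of the fields $\la\rho_x,h^{3Q}\ra$ and $h^{3Q'}_{\lfloor x/d\rfloor}$ differ by $O(1)$. Add to the first field a single independent Gaussian variable of bounded variance, so that its covariance dominates that of the second. Kahane's inequality \cite{Kah}, for the concave function $1\wedge\cdot$ and conditionally on $\xi$, now lets us replace the first field by the second at the cost of a constant factor. Since $W_{N,\tau}\le Cd^{-2}W_{N'}$ and $w_{N'}(L'')\le Cw_N(L)$, Step 1 at scale $N'$ gives the claim.

\emph{Step 3: general $V$.} Let $U:=V\cap3Q$. Write $h^V=h^U+\psi$ and $h^{3Q}=h^U+\chi$, with $h^U,\psi,\chi,\xi$ independent. By \eqref{e:GM} and \eqref{e:cell}, $\Var\psi_x\le A+C$ within distance $L/2$ of $Q$. As $W_N$ is increasing,
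\[
W_N(h^V_x)\le\e^{2\alpha|\psi_x|}\bigl[W_N(h^U_x+\chi_x)+W_N(h^U_x-\chi_x)\bigr].
\]
Both $h^U\pm\chi$ are DGFFs in $3Q$, independent of the weights $\xi_x\e^{2\alpha|\psi_x|}$. So Step 1 applies. The same argument reduces the circle averages to Step 2.
\end{proof}

\subsection{Filling the holes}
For a dyadic square $B$, let $B^\circ$ be $B$ without its left column and bottom row. For disjoint dyadic squares these sets are non-adjacent. Given a family of disjoint dyadic \emph{blocks} $B$, we can therefore write
\[
h^V=\sum_Bh^{V\cap B^\circ}+\psi,\qquad h^{B^\circ}=h^{V\cap B^\circ}+\chi^B,
\]
with $\psi$, the $h^{V\cap B^\circ}$ and the $\chi^B$ all independent. With $\chi:=\sum_B\chi^B$ and $\tilde h:=\sum_Bh^{B^\circ}$, we get
\begin{equation}\label{e:fill}
h^V+\chi=\tilde h+\psi,
\end{equation}
where the two terms on each side are independent. Each block is further cut into congruent \emph{tiles}. We write $\bar\psi_x$ for the average of $\psi$ over the tile of $x$, and $\tilde R(x):=R^{B^\circ}(x)$ for $x\in B^\circ$.

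\begin{proposition}\label{p:approx}
Fix $A$, $\gamma>0$, $f\in C_{\rm c}(\R^2)$ and finitely many test pairs. There are $\delta,\delta',C',L_0>0$ with the following property. Let $Q$ be a dyadic $A$-cell for $V$ of side $L\in[L_0,AN]$, cut into blocks of side $\delta L$ and tiles of side $\delta'L$. Then there is a deterministic union $S$ of tiles, none of which touches the boundary of its block, such that $\Var\psi_x\le C'$ on $S$ and
\begin{align}
\Bigl\|X(Q)-\sum_{x\in S}F(x,\tilde h_x+\bar\psi_x)\Bigr\|_0&\le\gamma w_N(L),\label{e:ap1}\\
\Bigl|\sum_{x\in Q\cap V}R^V(x)^2-\sum_{x\in S}\tilde R(x)^2\,\E\,\e^{\alpha\bar\psi_x}\Bigr|&\le\gamma L^4.\label{e:ap2}
\end{align}
For all $\tau\ge2$ with $1\le N\e^{-\tau}\le\delta'L/10$, we also have
\begin{equation}\label{e:ap3}
\Bigl\|Y_\tau(Q)-\sum_{x\in S}f(x/N)W_{N,\tau}\bigl(\la\rho_x,\tilde h\ra+\bar\psi_x\bigr)\Bigr\|_0\le\gamma w_N(L).
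\end{equation}
\end{proposition}

\begin{proof}
We choose a small $\ep$, then $\delta$, then $\delta'$ (the last two negative powers of $2$), and finally $L_0$.

Call a block $B$ \emph{good} if $\kappa(B)\le\ep$. Let $S$ be the union of the tiles that lie in the $\ep$-bulk of $B^\circ$ for a good block $B$ and on which $J_B$ has average at most $\sqrt\ep$. Let $T$ be the set of $x\in S$ with $J_B(x)>2\sqrt\ep$. By Lemma \ref{l:cap}(c), $|T|\le C(\delta'/\delta)L^2$, and $S\setminus T$ covers all but $C\sqrt\ep L^2$ sites of the good blocks. By Lemma \ref{l:cap}(b),
\begin{equation}\label{e:chi}
\Var\chi_x\le C\sqrt\ep,\qquad x\in S\setminus T .
\end{equation}
In particular $S\setminus T\subseteq V$.

Next we control $\psi$. By \eqref{e:GM} and \eqref{e:cell}, its variance in the $\ep/5$-bulk of any $B^\circ$ is at most some $C'=C'(A,\ep,\delta)$. At each site of $B^\circ$, the field $\psi$ is either harmonic or zero. In both cases
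\[
\sum_{y\sim x}(\psi_y-\psi_x)^2=\sum_{y\sim x}(\psi_y^2-\psi_x^2).
\]
Multiply by a smooth cutoff that equals one on the $\ep/2$-bulk and vanishes off the $\ep/4$-bulk, and sum by parts. This shows that the expected sum of $|\nabla\psi|^2$ over the $\ep/2$-bulk is at most $C(A,\ep,\delta)$. The Poincar\'e inequality on the tiles then gives
\begin{equation}\label{e:psi}
\sum_{x\in S}\E(\psi_x-\bar\psi_x)^2\le C(A,\ep,\delta)\,(\delta'L)^2 .
\end{equation}

We pass from $X(Q)$ to the sum in \eqref{e:ap1} in four steps. Each error is bounded in $\|\cdot\|_0$ by \eqref{e:env} and Lemma \ref{l:key}.
\begin{enumerate}
\item Discard the blocks that are not good. They are $C/\ep$-cells by Lemma \ref{l:cap}(a), so the error is at most $C_{A,\ep}\,\delta^{-2}w_N(\delta L)\le C_{A,\ep}\,\delta^2\log(\e/\delta)\,w_N(L)$.
\item Discard the remaining sites outside $S\setminus T$. The error is at most $C_A\ep^{1/10}w_N(L)$.
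\item On $S\setminus T$, replace $h^V$ by $h^V+\chi=\tilde h+\psi$. Use the cell $Q$ and the weights $\xi_x=1_{S\setminus T}(x)\varpi(\chi_x)$. By \eqref{e:chi}, the error is $o(1)w_N(L)$ as $\ep\downarrow0$, uniformly in $\delta$ and $\delta'$.
\item Replace $\psi$ by $\bar\psi$ and add the sites of $T$. Each block $B$ is a $C$-cell for $B^\circ$. Apply Lemma \ref{l:key} to $h^{B^\circ}$, with weights $\xi_x=1_S(x)\e^{2\alpha|\bar\psi_x|}[\varpi(\psi_x-\bar\psi_x)+C1_T(x)]$. By \eqref{e:psi} and the bounds on $|T|$ and $\Var\psi$, the error is $o(1)w_N(L)$ as $\delta'\downarrow0$ with $\ep,\delta$ fixed.
\end{enumerate}
This proves \eqref{e:ap1}.

The same four steps prove \eqref{e:ap3}. Indeed, by \eqref{e:circ}, Lemma \ref{l:cap}(b) applies to $\rho_x$, so \eqref{e:chi} holds for $\la\rho_x,\chi\ra$. The $\rho_x$ are translates of one measure of range at most $\delta'L$, so the gradient bound also gives \eqref{e:psi} with $\la\rho_x,\psi\ra$ in place of $\psi_x$.

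For \eqref{e:ap2}, note that $R^V\le C_\ep\delta L$ on the blocks that are not good, and $R^V\le C_AL$ on $Q$. So the first two steps cost at most $(C_\ep\delta^2+C_A\sqrt\ep)L^4$. On $S\setminus T$, \eqref{e:fill} and \eqref{e:chi} give
\[
\tilde R(x)^2\,\E\,\e^{\alpha\psi_x}=R^V(x)^2\,\E\,\e^{\alpha\chi_x}=(1+O(\sqrt\ep))R^V(x)^2 .
\]
The last step costs $o(1)L^4$ as $\delta'\downarrow0$, by \eqref{e:psi} and the bound on $|T|$.
\end{proof}

\section{The contribution of a small square}\label{s:small}

A square of side $L\ll N$ contributes through rare events, which (F1) does not describe. In this section $h,G,R$ refer to $\Lambda_L$, and $\ell=\log L$. Our goal is the following.

\begin{proposition}\label{p:small}
Fix $M$ and a test pair that does not depend on the spatial variable. Cut $[0,L)^2$ into a fixed number of congruent square tiles, and let $S$ be a union of tiles that do not touch the boundary. Let $\varphi$ be constant on tiles, with $|\varphi|\le M$. Put $k:=k_N(L)$. As $L\to\infty$ and $N/L\to\infty$, uniformly in $S$ and $\varphi$,
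\[
\E\Bigl(1-\e^{-\sum_{x\in S}F(x,h_x+\varphi_x)}\Bigr)=\frac{k\wedge\sqrt n}{N^4}\,\Theta_{k/\sqrt n}\sum_{x\in S}R(x)^2\e^{\alpha\varphi_x}+o(w_N(L)).
\]
\end{proposition}

\subsection{Ballot estimates}
We need barriers at heights up to order $\sqrt\ell$ above $m_L$. Closely related asymptotics are proved by Gufler and Louidor \cite{GL}. We give a direct argument for our range. It uses the concentric decomposition of \cite{BL3} and entropic repulsion as in \cite{Bra}.

Let $\widehat\PP_x:=R(x)^{-2}\e^{\alpha h_x}\PP$, and define
\[
\mathcal E_u:=\{\max h\le m_L+u\},\qquad\mathcal E'_u:=\mathcal E_u\cap\Bigl\{\frac1\ell\sum_{y\in\Lambda_L}\e^{\alpha(h_y-m_L)}\le2\e^{\alpha u}\Bigr\}.
\]

\begin{lemma}\label{l:ballot}
Fix $\ep,M$. Let $x$ be in the $\ep$-bulk, and let $u\to\infty$ with $\beta:=u/\sqrt\ell\le M$. Under $\widehat\PP_x$, the law of $(m_L+u-h_x)/\sqrt\ell$ restricted to $\mathcal E_u$, or to $\mathcal E'_u$, is uniformly within $o(\beta)$ in total variation of
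\[
1_{\{t>0\}}\,\e^{-(t^2+\beta^2)/(2g)}\sinh(\beta t/g)\,\dd t .
\]
\end{lemma}

\begin{proof}
Under $\widehat\PP_x$ the field has the law of $\hat h:=h+\alpha G(x,\cdot)$ under $\PP$. Put $L_j:=L\e^{-j}$, and let $p$ be the first $j$ with $\ep L_j<10$. Let $\Delta_{-1}=\Delta_0:=\Lambda_L$, let $\Delta_j:=\{y:|y-x|\le\ep L_j\}$ for $0<j<p$, and let $\Delta_p:=\emptyset$. Write $h=h^{\Delta_j}+\psi^j$.

The sequence $\psi^j_x$ is a Gaussian martingale with variances $s_j=gj+O(1)$. Interpolating with independent bridges gives a Brownian motion $\sB$ with $\sB(s_j)=\psi^j_x$, so that $\sB(s_p)=h_x$. Its increments after $s_j$ are independent of the $\sigma$-field $\mathcal F_j$ generated by $h$ off $\Delta_j$ and by $\sB$ on $[0,s_j]$.

For $0\le i<p$ let $\mathcal A_i:=\Delta_i\setminus\Delta_{i+1}$. We make one of two choices for all $i$: either $\sM_i:=\max_{\mathcal A_i}\hat h-m_L$, or $\sM_i$ is the larger of this number and
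\[
\frac1\alpha\log\Bigl[\frac{(i+1)^2}\ell\sum_{y\in\mathcal A_i}\e^{\alpha(\hat h_y-m_L)}\Bigr].
\]
For the field $\hat h$, the events $\mathcal E_u$ and $\mathcal E_u'$ lie between the two versions of $\{\max_i\sM_i\le u\}$. We will show that, for both versions,
\begin{equation}\label{e:symdiff}
\PP\Bigl(\{\max\nolimits_i\sM_i\le u\}\,\triangle\,\{\max\nolimits_{[0,s_p]}\sB\le u\}\Bigr)=o(\beta).
\end{equation}
Since $\hat h_x-m_L$ is $\sB(s_p)$ plus a deterministic $O(\log\ell)$, the lemma then follows from the reflection principle and $\sqrt{2\pi g}=2$.

Let $\theta_j:=j^{1/10}$. Let $\mathcal G_j\in\mathcal F_j$ be the event that $|\sM_i-\sB(s)|\le\theta_j$ for all $i<j$ and $s\in[s_i,s_{i+1}]$. We claim that
\begin{equation}\label{e:good}
\PP(\mathcal G_j^{\rm c})\le Cj^{-6}.
\end{equation}
Take $j$ large and $i<j$. On $\mathcal A_i$ we have $\alpha G(x,\cdot)=m_L-m_{L_i}+O(\log j)$. The field $\psi^{i-1}-\psi^{i-1}_x$ vanishes if $i\le1$. Otherwise it is harmonic, with bounded variance, on the square of twice the radius of $\Delta_i$. Its maximal modulus on $\Delta_i$ is then at most a constant times its quadratic mean on that square, and so has uniformly Gaussian tails. The oscillations of $\sB$ over bounded intervals have Gaussian tails as well. It remains to treat $h^{\Delta_{i-1}}$.

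By (F2), its maximum exceeds $m_{L_i}+v$ with probability at most $C\e^{-cv}$. By Lemma \ref{l:key} with constant weights $\e^{-v}$, the sum $\ell^{-1}\sum_{\mathcal A_i}\exp\{\alpha(h^{\Delta_{i-1}}-m_{L_i})\}$ exceeds $\e^v$ with probability at most $C\e^{-cv}$. Finally,
\[
\max\nolimits_{\mathcal A_i}h^{\Delta_{i-1}}\ge m_{L_i}-\theta_j/2
\]
except with probability $O(j^{-7})$. If $L_i\le j^2$, it is enough to look at one site. Otherwise, place $j$ non-adjacent squares of side $\asymp L_i/j$ in $\mathcal A_i$. By (F1), with probability at least $1-\e^{-cj}$ one of their independent DGFFs exceeds $m_{L_i}-C\log j$ at a site of its $1/4$-bulk. The binding field there is independent of these DGFFs and has variance $O(\log j)$. Summing over $i<j$ proves \eqref{e:good}.

Now interpolate between the two events in \eqref{e:symdiff} by
\[
\mathcal H_j:=\{\sM_i\le u\text{ for all }i<j\}\cap\{\sB\le u\text{ on }[s_j,s_p]\}.
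\]
The event $\mathcal H_0$ is the second one. The event $\mathcal H_p$ is the first, because $\alpha G(x,x)\ge m_L$ for large $L$. Given $\mathcal F_j$, the probability that $\sB\le u$ on $[s_j,s_p]$ is at most
\begin{equation}\label{e:future}
C\,(1+|u-\sB(s_j)|)\,(p-j+1)^{-1/2}.
\end{equation}
On $(\mathcal H_{j-1}\triangle\mathcal H_j)\cap\mathcal G_j$, the number $u$ lies between $\sM_{j-1}$ and $\max_{[s_{j-1},s_j]}\sB$. Hence $|\sB(s_j)-u|\le2\theta_j$, and $\sB\le u+2\theta_j$ on $[0,s_j]$. By the reflection principle, this has probability at most $C(u+\theta_j)\theta_j^2j^{-3/2}$. On $\mathcal G_j^{\rm c}$ we use \eqref{e:good} and Cauchy--Schwarz. Together with \eqref{e:future}, this gives
\[
\PP(\mathcal H_{j-1}\triangle\mathcal H_j)\le Cu\,j^{-11/10}(p-j+1)^{-1/2}.
\]
The sum over $j>j_0:=\lfloor u\rfloor$ is $o(\beta)$. Lastly, $\mathcal H_0\triangle\mathcal H_{j_0}$ requires $\mathcal G_{j_0}^{\rm c}$ or $\max_{[0,s_{j_0}]}\sB\ge u/2$. This is an event in $\mathcal F_{j_0}$ of probability $O(u^{-6})$. By \eqref{e:future}, its contribution is also $o(\beta)$.
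\end{proof}

Let $\mathbb Q_{u,s}$ be the law of the depth field $\omega:=m_L+u-h$ given $\omega_x=s$ and $\omega\ge0$. The next lemma lets us compare a high maximum with one at bounded height.

\begin{lemma}\label{l:mono}
Let $x$ be in the $\ep$-bulk and $0\le v\le u$. There is a coupling of $\omega^v\sim\mathbb Q_{v,s}$ and $\omega^u\sim\mathbb Q_{u,s}$ with
\[
\omega^v\le\omega^u,\qquad\E(\omega^u_y-\omega^v_y)\le Cu\log(2+|x-y|)/\ell .
\]
Moreover, $q_x(u,0)/q_x(v,0)=(1+o(1))u/v$ as $v\to\infty$, uniformly over $u$ and $L$ with $v\le u\le M\sqrt\ell$.
\end{lemma}

\begin{proof}
Given $\omega_x=s$, the field $\omega$ is a DGFF with boundary values $s$ at $x$ and $m_L+u$ off $\Lambda_L$. It satisfies the FKG inequality, also when conditioned to lie above a given function. The density of $\mathbb Q_{u,s}$ with respect to $\mathbb Q_{v,s}$ is increasing, so a monotone coupling exists.

Let $H:=1-G(x,\cdot)/G(x,x)$. The field $\omega^u-(u-v)H$ has the boundary values of $\omega^v$, but is conditioned only to exceed $-(u-v)H$. By FKG it is stochastically below $\omega^v$. So $\E(\omega^u-\omega^v)\le(u-v)H$, which gives the stated bound.

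Let $\hat\omega$ be the mean of $\omega$ over the neighbors of $x$. Up to normalization, the Gaussian density depends on $s$ through the factor $\e^{s\hat\omega}$. Therefore
\[
\partial_s\log q_x(u,s)=\mathbb Q_{u,s}(\hat\omega)-\E(\hat\omega\mid\omega_x=s).
\]
Both terms change by $O(u/\ell)$ when $u$ is replaced by $v$. So for $0\le s\le\gamma\sqrt\ell$,
\[
\frac{q_x(u,s)}{q_x(u,0)}=\e^{O(\gamma)}\,\frac{q_x(v,s)}{q_x(v,0)}.
\]
Integrate this over $s$. Tilting by $\e^{\alpha h_x}$ does not change the conditional law given $h_x$, so Lemma \ref{l:ballot} gives
\[
\int_0^\gamma q_x(u,t\sqrt\ell)\dd t=\int_0^\gamma(1-\e^{-2\beta t/g})\dd t+o(\beta)=\bigl(1+O(\gamma)+o(1)\bigr)\frac{\gamma^2u}{g\sqrt\ell}.
\]
The same holds for $v$. Take the ratio and let $\gamma\downarrow0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:small}}
By compactness, we may assume that the pattern of $S$ is fixed, that the values of $\varphi$ converge, and that $k/\sqrt n\to a\in[0,\infty]$. Split the sum in the exponent as $X_1+X_2$, according to the two terms of $F$. Put $u:=m_N-m_L\sim2\sqrt g\,k$. We treat separately the two terms in
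\[
1-\e^{-X_1-X_2}=\e^{-X_2}(1-\e^{-X_1})+(1-\e^{-X_2}).
\]

\emph{The near-extremal term.} For any event $\mathcal E$,
\begin{equation}\label{e:X1}
\E(X_1;\mathcal E)=\frac{\sqrt n}{N^4}\sum_{x\in S}R(x)^2\e^{\alpha\varphi_x}\,\widehat\E_x\Bigl(f_1\Bigl(\frac{m_N-h_x-\varphi_x}{\sqrt n}\Bigr);\mathcal E\Bigr).
\end{equation}
If $u-u'\to\infty$, then on $\mathcal E'_{u'}$ we eventually have $X_2=0$ and $X_1\le C\e^{\alpha(u'-u)}=o(1)$. Hence, for any $u''$,
\begin{equation}\label{e:sand}
(1-o(1))\,\E(X_1;\mathcal E'_{u'})\le\E\bigl(\e^{-X_2}(1-\e^{-X_1})\bigr)\le\E(X_1;\mathcal E_{u''})+\PP(\mathcal E_{u''}^{\rm c}).
\end{equation}

Let $a<\infty$. Then $\ell\sim n$, $u/\sqrt\ell\to2\sqrt g\,a$ and $w_N(L)\asymp u\e^{-\alpha u}$. Take $u'=(1-\gamma)u$ and $u''=(1+\gamma)u$. By (F2), $\PP(\mathcal E^{\rm c}_{u''})=o(w_N(L))$. Insert Lemma \ref{l:ballot} into \eqref{e:X1} and let $\gamma\downarrow0$. The middle term of \eqref{e:sand} then equals
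\begin{equation}\label{e:term1}
\frac{k\wedge\sqrt n}{N^4}\,\la\pi_a,f_1\ra\sum_{x\in S}R(x)^2\e^{\alpha\varphi_x}+o(w_N(L)).
\end{equation}

Let $a=\infty$. Under $\widehat\PP_x$, the argument of $f_1$ in \eqref{e:X1} tends to $+\infty$ in probability. Take $u''=\infty$ and $u'=M'\sqrt\ell$. By Lemma \ref{l:ballot}, $\widehat\PP_x(\mathcal E'_{u'})\to1$ as $L\to\infty$ and then $M'\to\infty$. So \eqref{e:term1} holds again.

\emph{The extremal term.} If $a=\infty$, then (F2) gives
\[
\PP(X_2>0)\le C(L/N)^4(n/\ell)^{3/2}k\,\e^{-ck^2/\ell}=o(w_N(L)),
\]
in agreement with $\lambda(\infty)=0$. So let $a<\infty$. For a level $v$ define
\[
\Upsilon_v:=1-\exp\Bigl\{-\sum_{y\in S}f_2(h_y+\varphi_y-m_L-v)\Bigr\},
\]
so that $\Upsilon_u=1-\e^{-X_2}$. We claim that, as $L\to\infty$ and then $v\to\infty$,
\begin{equation}\label{e:compare}
\frac{\E\Upsilon_u}{u\e^{-\alpha u}}-\e^{-2a^2}\,\frac{\E\Upsilon_v}{v\e^{-\alpha v}}\longrightarrow0 .
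\end{equation}

Let $x^*$ and $m_L+h^*$ be the position and the value of the maximum. We restrict the two expectations to the events that $x^*$ is in the $\ep$-bulk and that $|h^*-u|\le b$, respectively $|h^*-v|\le b$. By (F2) and the support of $f_2$, the resulting errors in \eqref{e:compare} vanish as $\ep\downarrow0$ and $b\to\infty$. We have $\PP(x^*=x,\,h^*\in\dd t)=p_x(t)q_x(t,0)\dd t$. By \eqref{e:dens} and Lemma \ref{l:mono}, uniformly for $x$ in the bulk and $|s|\le b$,
\[
\frac{p_x(u+s)q_x(u+s,0)}{u\e^{-\alpha u}}=\bigl(\e^{-2a^2}+o(1)\bigr)\frac{p_x(v+s)q_x(v+s,0)}{v\e^{-\alpha v}} .
\]
Given $x$ and $s$, both $\Upsilon_u$ and $\Upsilon_v$ have the form $1-\exp\{-\sum_Sf_2(s-\omega_y+\varphi_y)\}$. Here $\omega$ has law $\mathbb Q_{u+s,0}$ or $\mathbb Q_{v+s,0}$, and we couple the two by Lemma \ref{l:mono}. For fixed $K$, the terms with $|y-x|\le K$ agree up to $o(1)$ in probability, since $u/\ell\to0$. The other terms vanish for both fields unless the smaller field satisfies $\omega_y\le C_b$ for some $y$ with $|y-x|>K$.

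It remains to show that the probability of two sites at distance above $K$, both with $h\ge m_L+v-C_b'$, is $o(v\e^{-\alpha v})$ as $L$, $K$ and $v$ tend to infinity in this order. By (F4) we may assume that the distance exceeds $L/K$. By (F1), the limiting probability is at most that of a Poisson variable with mean $y=C\e^{-\alpha v}|Z|$ being at least two. This is at most $\E[(1-\e^{-y})^2]$, which is $o(v\e^{-\alpha v})$ by \eqref{e:Lap}. So \eqref{e:compare} holds.

Identify $S$ and $\varphi$ with their scaling limits. By (F1) and \eqref{e:Lap}, as $v\to\infty$,
\[
\lim_{L\to\infty}\E\Upsilon_v=\E\Bigl(1-\exp\Bigl\{-\e^{-\alpha v}\,\mathcal C\int_S\e^{\alpha\varphi}\dd Z\Bigr\}\Bigr)=\alpha v\e^{-\alpha v}\Bigl(\mathcal C\int_S\e^{\alpha\varphi}r^2+o(1)\Bigr).
\]
Now use $\alpha u\,\e^{-\alpha u}\sim4k(L/N)^4$, the asymptotics of $R$, and $4\e^{-2c_0/g}=\alpha/c_\star$. By \eqref{e:compare}, $\E\Upsilon_u$ equals \eqref{e:term1} with $\lambda(a)\mathcal C$ in place of $\la\pi_a,f_1\ra$. Adding the two terms proves the proposition.\qed

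\section{Proofs of the main results}\label{s:proofs}

From now on $V=V_N$, and we write $X:=X(\Z^2)$.

\subsection{Local convergence}

\begin{proof}[Proof of Theorem \ref{t:local}]
All test pairs in this proof have compact spatial support in $\R^2$. By Lemma \ref{l:field}, such a support, scaled by $N$, is covered by a bounded number of dyadic $A$-cells of side $L\in[N,2N)$. Lemma \ref{l:key} then gives tightness of $(\zeta_N,\eta_N)$ in the vague topology.

Put $Z_N:=\zeta_N(\,\cdot\times\overline\R)/(gc_\star)$. Then $\la Z_N,\Theta\ra$ is the statistic $X$ of the test pair $(\Theta/(gc_\star),0)$. Since $|\Ray|=g$, this pair has the same function $\Theta$ as the original one.

\emph{Step 1: comparison of the three statistics.} Fix a test pair and $0\le f\in C_{\rm c}(\R^2)$. We claim that every subsequence has a further one along which
\begin{equation}\label{e:two}
\E\,\e^{-X}-\E\,\e^{-\la Z_N,\Theta\ra}\to0,\qquad\lim_{\tau\to\infty}\limsup_N\bigl\|\la Z_N,f\ra-Y_\tau(\Z^2)\bigr\|_0=0 .
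\end{equation}
Apply Proposition \ref{p:approx} in each cell, with $\gamma=1,\frac12,\frac13,\dots$. By diagonal extraction we may assume that $L/N$ converges and that, for each $\gamma$, the pattern of $S$ is eventually constant and the finitely many values of $\bar\psi$ converge in law.

Apply (F1) and Lemma \ref{l:field} to the fields $h^{B^\circ}$, which are independent of each other and of $\bar\psi$. If a block has side $(l+o(1))N$, changing the scale from its side to $N$ asymptotically multiplies $\zeta$, the intensity of $\eta$ and the chaos by the same factor $l^4$. So (F1) holds at scale $N$ as well. Let $Z^B$ be the chaos of the limit field in the rescaled block, and put $\tilde Z:=\sum_B1_S\,\e^{\alpha\bar\psi}Z^B$.

The Laplace transforms of the approximations \eqref{e:ap1} to $X$ and to $\la Z_N,\Theta\ra$ both tend to $\E\,\e^{-\la\tilde Z,\Theta\ra}$. The approximations to $\la Z_N,f\ra$ and $Y_\tau(\Z^2)$ tend jointly to $\la\tilde Z,f\ra$ and $\sum_B\int_Sf\e^{\alpha\bar\psi}\dd Z^B_\tau$. The latter tends to the former in probability as $\tau\to\infty$. Letting $\gamma\downarrow0$ proves \eqref{e:two}. In particular, its first part holds along the whole sequence.

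\emph{Step 2: the chaos.} By Lemma \ref{l:field} and the second part of \eqref{e:two}, $\la Z^h_\tau,f\ra$ is Cauchy in probability for every $f$. So $Z^h$ exists, and it is a function of $h$. The same estimate shows that
\begin{equation}\label{e:Zh}
(\la Z_N,f\ra,h_N)\ \law\ (\la Z^h,f\ra,h).
\end{equation}
As the limit does not depend on the subsequence, this holds along the whole sequence.

\emph{Step 3: the joint law.} As in \cite{BGL}, we use a Cameron--Martin shift. Let $f_0\in C^\infty_{\rm c}(\R^2)$ and write $h_N(f_0)=\la\rho,h^V\ra$. Tilting by $\e^{h_N(f_0)}$ shifts the field by $v_N:=G^V\rho$. By \eqref{e:cell}, $v_N$ is uniformly bounded. Its Dirichlet energy is at most $C\Var h_N(f_0)$. By Rellich's theorem, $v_N(\lfloor N\cdot\rfloor)$ converges in $L^2_{\rm loc}$ along subsequences.

By \eqref{e:env} and Lemma \ref{l:key}, we may therefore replace the shift $v_N$ by $v(\cdot/N)$, with $v$ bounded and continuous, at an arbitrarily small cost in $\|\cdot\|_0$. Up to a vanishing error, this shift turns the pair $(f_1,f_2)$ into $(\e^{\alpha v}f_1,\,f_2(x,s+v(x)))$. It thus turns $\Theta$ into $\e^{\alpha v}\Theta$, both for $X$ and for $\la Z_N,\Theta\ra$. By the first part of \eqref{e:two},
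\[
\E\bigl(\e^{h_N(f_0)-X}\bigr)-\E\bigl(\e^{h_N(f_0)-\la Z_N,\Theta\ra}\bigr)\to0 .
\]
By \eqref{e:Zh}, the second term tends to $\E\,\e^{h(f_0)-\la Z^h,\Theta\ra}$. The variables $\e^{h(f_0)}$ span a dense subspace of the square-integrable functions of $h$. So every limit point $(\zeta,\eta,h)$ satisfies
\[
\E\bigl(\e^{-\la\zeta,f_1\ra-\la\eta,f_2\ra}\bigm|h\bigr)=\e^{-\la Z^h,\Theta\ra},
\]
which identifies it as the right side of \eqref{e:main}.
\end{proof}

\subsection{Tightness}\label{s:tight}

\begin{proof}[Proof of Theorem \ref{t:tight}]
Let $I_N$ be bounded. Summing Lemma \ref{l:key} over the Whitney squares gives
\begin{equation}\label{e:tightall}
\Bigl\|\theta\sum_{x\in V}W_N(h^V_x)\Bigr\|_0\le C\theta^{1/5}I_N,\qquad0<\theta\le1 .
\end{equation}
This proves both ``if'' statements.

For the converse, assume that $I_N\to I\in(0,\infty]$ along a subsequence. We show that $|\zeta_N|$ does not tend to zero, and that it is not tight if $I=\infty$. By \eqref{e:sym} with $U=\emptyset$,
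\begin{equation}\label{e:count}
\PP\bigl(|\zeta_N|\ge\sqrt nN^{-4}|V|\bigr)\ge1/2 .
\end{equation}
So we may assume that $V$ is finite. For a clear square $Q$ of side $L$, put
\[
Y_Q:=\frac1n\sum_{x\in V\cap Q^\circ}\exp\{\alpha(h^{V\cap Q^\circ}_x-m_N)\}.
\]
We claim that, for absolute constants $c$ and $L_0$,
\begin{equation}\label{e:lower}
\|Y_Q\|_0\ge c\,w_N(L),\qquad L_0\le L\le N .
\end{equation}

Let $S$ be the central square of side $L/2$. The sum $n^{-1}\sum_S\exp\{\alpha(h^{Q^\circ}-m_N)\}$ satisfies \eqref{e:lower}. Along sequences with $L\to\infty$, this follows from (F1) if $N/L$ is bounded. If $N/L\to\infty$, it follows from Proposition \ref{p:small} and $\inf_a|\pi_a|>0$. Write $h^{Q^\circ}=h^{V\cap Q^\circ}+\chi$. By Lemma \ref{l:cap}, at most $C\kappa_0L^2$ sites of $S$ have $\Var\chi_x\ge1/2$. If $\kappa_0$ is small, Lemma \ref{l:key} shows that removing them at most halves the lower bound. The remaining sites lie in $V$. The conditional mean of the remaining sum, given $h^{V\cap Q^\circ}$, is at most $CY_Q$. Jensen's inequality now gives \eqref{e:lower}.

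If $L>N$, apply \eqref{e:lower} at scale $L$. Changing the scale from $L$ to $N$ multiplies $Y_Q$ by at least $(L/N)^3$. Hence $\PP(Y_Q\ge c(L/N)^3)\ge c$.

By \eqref{e:sym}, it suffices to bound from below the sum of the independent variables $Y_Q$ over the Whitney squares of side at least $L_0$. If the ratios $L/N$ are unbounded, this sum is not tight. Otherwise $\|Y_Q\|_0\ge cw_N(L_Q)$ for all these squares, where $L_Q$ is the side of $Q$, and so
\[
\E\,\e^{-\sum_QY_Q}\le\exp\Bigl\{-c\sum_Qw_N(L_Q)\Bigr\}.
\]
The Whitney squares of side below $L_0$ have total weight at most $C\sqrt nN^{-4}|V|$. By Lemma \ref{l:Whit}, one of the two groups has total weight at least $cI_N$. The last display or \eqref{e:count} completes the proof.
\end{proof}

\subsection{The mass at infinity}
We first prove a law of large numbers for the small Whitney squares.

\begin{proposition}\label{p:dust}
Let $\sup_NI_N<\infty$. Let $E_N$ be a union of Whitney squares whose largest side is $o(N)$, and put
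\[
\sigma_N:=\sum_{x\in E_N\cap V}\Psi_N(R_N(x))\,\delta_{k_N(R_N(x))/\sqrt n}.
\]
Then $\E\,\e^{-X(E_N)}-\exp\{-\int\Theta_a\,\sigma_N(\dd a)\}\to0$ for every test pair.
\end{proposition}

\begin{proof}
The squares have bounded total weight, and $\Psi_N(L)=o(N^{-2})$ uniformly among them. For fixed $K$, those within $KN$ of the origin therefore have total weight $o(1)$. By Lemma \ref{l:key}, we may replace $f_i(x,\cdot)$ by $f_i(*,\cdot)$.

Consider first the squares with $L\le n$. On them $G^V(x,x)\le g\log n+C$. As $|V|\le CN^4$, with high probability $|h^V|\le n^{2/3}$ on all of them. Their contribution to $X$ is then $f_1(*,+\infty)+o(1)=\Theta_\infty+o(1)$ times their $\zeta_N$-mass. The mean of this mass is $\sum_x\sqrt nN^{-4}R_N(x)^2$. This is also their contribution to $\sigma_N$, which concentrates at $a=\infty$. By \eqref{e:decay}, the variance of the mass is at most $n^CN^{-8}\sum_{x,y}G^V(x,y)\le n^CN^{-2}$. So these squares contribute the asserted deterministic amount, and we may assume that all squares have $L>n$.

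Fix $\gamma$ and apply Proposition \ref{p:approx} in each square. Up to an error $C\gamma$ in $\|\cdot\|_0$, this replaces $X(E_N)$ by $\sum_B\tilde X_B$, where $\tilde X_B:=\sum_{x\in S\cap B}F(x,\tilde h_x+\bar\psi_x)$. Given $\psi$, these terms are independent. Let $y_B:=\E(1-\e^{-\tilde X_B}\mid\psi)$. For a block $B$ in a Whitney square of side $L$, with $k=k_N(L)$, let
\[
y_B':=\frac{k\wedge\sqrt n}{N^4}\,\Theta_{k/\sqrt n}\sum_{x\in S\cap B}\tilde R(x)^2\e^{\alpha\bar\psi_x}.
\]
Since $k_N(\delta L)\sim k$, Proposition \ref{p:small} gives $y_B-y_B'=o(w_N(L))$ on the event that $\max_{S\cap B}|\bar\psi|\le M$. By Lemma \ref{l:key}, $y_B$ and $y'_B$ are always at most $Cw_N(L)\exp\{2\alpha\max_{S\cap B}|\bar\psi|\}$. The maximum is over a bounded number of Gaussian variables of bounded variance. Hence
\[
\sum_B\E|y_B-y'_B|\to0,\qquad\sum_B\E\, y_B^2\to0 .
\]

By \eqref{e:GM}, $0\le\Cov(\psi_x,\psi_y)\le G^V(x,y)$. Since the variances are bounded on $S$, we have $\Cov(\e^{\alpha\bar\psi_x},\e^{\alpha\bar\psi_y})\le C\Cov(\bar\psi_x,\bar\psi_y)$ there. Let $L_x$ be the side of the Whitney square of $x$. By \eqref{e:decay},
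\[
\Var\sum_By'_B\le C\sum_{x,y\in E_N}\Psi_N(L_x)\Psi_N(L_y)G^V(x,y)\le CI_N\,N^2\max_{y\in E_N}\Psi_N(L_y)\to0 .
\]
Therefore
\[
\E\,\e^{-\sum_B\tilde X_B}=\E\prod_B(1-y_B)=\exp\Bigl\{-\sum_B\E\, y_B'\Bigr\}+o(1).
\]

By \eqref{e:ap2}, the blocks of a square $Q$ contribute $N^{-4}(k\wedge\sqrt n)\Theta_{k/\sqrt n}\sum_{Q\cap V}R_N(x)^2$ to the exponent, up to $C\gamma w_N(L)$. We may replace $k$ by $k_N(R_N(x))$ here, with an error $o(w_N(L))$. Indeed, their ratio tends to one where $R_N(x)\ge\ep L$. By \eqref{e:Psi}, the other sites contribute $O(\ep^2\log(\e/\ep))w_N(L)$ to either sum. Let $\gamma\downarrow0$ to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
List the sides of the Whitney squares as $L^1_N\ge L^2_N\ge\cdots$, padded with zeros. Pass to a subsequence along which each $L^i_N/N$ converges. Then $w_N(L^i_N)\to w_i$, and $\sum_iw_i<\infty$. Choose $i_N\to\infty$ so slowly that
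\begin{equation}\label{e:slow}
\sum_{i\le i_N}|w_N(L^i_N)-w_i|\to0 .
\end{equation}
Let $E_N$ be the union of the squares with index above $i_N$. Their sides are $o(N)$, because $i\,w_N(L^i_N)\le C$. Let $\sigma_N$ be as in Proposition \ref{p:dust}.

In the $i$-th square, the sites with $R_N<\ep N$ contribute at most $C\min\{w_N(L_N^i),\,\ep^2\log(\e+1/\ep)\}$ to $I_N$. By \eqref{e:slow}, the total variation distance between $\sigma_N$ and the measure in Definition \ref{d:profile}(c) therefore vanishes as $N\to\infty$ and then $\ep\downarrow0$. So (c) is equivalent to $\sigma_N\to\sigma$.

\emph{Existence of a profile.} Extract further so that $\sigma_N$ converges. Consider the origin and one site in each square with $w_i>0$. We may assume that all their mutual distances, divided by $N$, converge in $[0,\infty]$. Group the sites whose limiting distance is finite. Choose one representative $x^j_N$ in each group, starting with the origin. Then (b) follows from Lemma \ref{l:Whit}. The same lemma bounds the covariances of the translated fields, so one more diagonal extraction gives (a).

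\emph{Convergence.} Now suppose that a profile is given. It suffices to prove convergence along subsequences satisfying \eqref{e:slow}. Tightness follows from \eqref{e:tightall}. Fix a test pair, $f_0\in C^\infty_{\rm c}(\R^2)$ and a large $K$. For $0\le j\le K$, let $E^j$ be the window $\{x:|x-x^j_N|\le KN\}$.

Choose $d_N\to\infty$ so slowly that the windows are $d_NN$ apart, and that the squares of $E_N$ within $d_NN$ of a window have total weight $o(1)$. Let $E^{-1}$ be the union of the other squares of $E_N$. By (b), Lemma \ref{l:Whit} and \eqref{e:slow}, the Whitney squares not contained in $\bigcup_{j\ge-1}E^j$ have a total weight that vanishes as $N\to\infty$ and then $K\to\infty$. By Lemma \ref{l:key}, so does $\|X-\sum_jX(E^j)\|_0$.

Let $U^j$ be the set of sites of $V$ within $d_NN/3$ of $E^j$, and write $h^V=\sum_jh^{U^j}+\psi$. By \eqref{e:GM} and \eqref{e:decay}, $\Var\psi_x\to0$ uniformly on $\bigcup_jE^j$. A cell for $V$ is also a cell for every subset of $V$. So by \eqref{e:env} and Lemma \ref{l:key}, dropping $\psi$ changes $h_N(f_0)$ and each $X(E^j)$ by $o(1)$ in probability. Thus the pair $(h_N(f_0),X(E^0))$ and the other variables $X(E^j)$ are asymptotically independent.

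Apply Proposition \ref{p:dust} to $E^{-1}$, and Theorem \ref{t:local} in each window. The sharp cutoff at the edge of a window is harmless by Lemma \ref{l:key}. Letting $K\to\infty$, we obtain
\[
\E\,\e^{h_N(f_0)-X}\longrightarrow\E\bigl(\e^{h^0(f_0)-\la Z^{h^0},\Theta\ra}\bigr)\prod_{j\ge1}\E\bigl(\e^{-\Theta(*)|Z^{h^j}|}\bigr)\exp\Bigl\{-\int\Theta_a\,\sigma(\dd a)\Bigr\}.
\]
With tightness, this shows that $\widehat Z$ is a.s.\ finite. The right side is the transform of the asserted limit.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{c:open}]
Let $v$ be finitely supported in $V_N$. Interpolate it linearly on the standard triangulation of $N^{-1}\Z^2$. The interpolant $\tilde v$ has compact support in $D$, and $\int\|\nabla\tilde v\|_2^2=\sum_{\rm edges}(\nabla v)^2$. The squared $L^2$-distance between $\tilde v$ and $v(\lfloor N\cdot\rfloor)$ is at most $CN^{-2}$ times this energy. Compare the variational formulas
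\begin{align*}
\Var h_N(f)&=\sup_v\Bigl\{2\int f\,v(\lfloor N\cdot\rfloor)-\frac14\sum_{\rm edges}(\nabla v)^2\Bigr\},\\
\la f,\widehat G^Df\ra&=\sup_{v\in C_{\rm c}^\infty(D)}\Bigl\{2\int fv-\frac14\int\|\nabla v\|_2^2\Bigr\}.
\end{align*}
Interpolation bounds the upper limit of the first by the second. Discretizing a smooth $v$ gives the matching lower limit. So $h_N$ converges to $h^D$, and Theorem \ref{t:local} applies.

The squares $x/N+[-\frac1{2N},\frac1{2N})^2$, $x\in V_N$, are disjoint subsets of $D$. So, in a bounded window, the sites of $V_N$ within $\ep N$ of $ND^{\rm c}$ have a density that vanishes as $N\to\infty$ and $\ep\downarrow0$. By Lemma \ref{l:key}, $Z^D$ is carried by $D$.

Next we show that $R_N(x)\le CNr^D(y)$ whenever $x\in V_N$ and $|y-x/N|\le1/(2N)$. Take $v=G^U(x,\cdot)$ for a finite set $U\subseteq V_N$ containing $x$. Then $\frac14\sum(\nabla v)^2=v(x)$, and $v\ge v(x)-C$ at the eight sites around $x$. Let $\rho$ be uniform on the circle of radius $1/(4N)$ about $y$. The continuum variational formula, tested with $\tilde v$, gives
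\[
g\log(4Nr^D(y))=\la\rho,\widehat G^D\rho\ra\ge2(v(x)-C)-v(x).
\]
Letting $U\uparrow V_N$ gives the bound.

Assume \eqref{e:test}. By this bound and \eqref{e:Psi}, $I_N$ is bounded, and the contribution of the sites with $|x|>KN$ vanishes uniformly as $K\to\infty$. By Lemma \ref{l:Whit}, the sequence has profile $(h^D,0)$. Theorem \ref{t:global} gives the claim.

Assume that \eqref{e:test} fails. Take relatively compact $D^j\uparrow D$ with $D^j\in\mathfrak D$, so that $r^{D^j}\uparrow r^D$. By the Green function asymptotics \cite[Lemma 3.1]{BGL}, the sums $I_N$ for the sets $D^j_N$ diverge as $N\to\infty$ and then $j\to\infty$. Suppose that $|Z^D|<\infty$ a.s. Passing to the limit in \eqref{e:sym}, with $E=U=D^j_N$, shows that the masses $|Z^{D^j}|$ are tight. A diagonal sequence $D_N^{j_N}$ then contradicts Theorem \ref{t:tight}.

So $\PP(|Z^D|=\infty)>0$. This event is invariant under shifts of $h^D$ by $C_{\rm c}^\infty(D)$, which is dense in the Cameron--Martin space. By the Gaussian zero-one law it has probability one. Theorem \ref{t:local}, applied on larger and larger compact sets, gives the divergence of $|\zeta_N|$ and of the centered maximum.
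\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ray}]
The stated condition means that $\sigma$ is carried by $\{0\}$ in every subsequential profile. In that case the limit in Theorem \ref{t:global} is a multiple of $\Ray$. Otherwise $\int\pi_a\sigma(\dd a)$ has an atom at $+\infty$, or a strictly increasing density with respect to $\Ray$. This proves the equivalence. The sites in question contribute at most $|V_N|N^{-2}\e^{-2\ep\sqrt n}\sqrt n$ to $I_N$, which gives the volume criterion.

A rectangle of width $L=\lfloor N\e^{-a\sqrt n}\rfloor$ has $R_N\le CL$ everywhere, and $R_N\ge c\ep L$ at distance $\ep L$ from its boundary. If its length is $\lfloor N^4/(L^3\sqrt n)\rfloor$, then $I_N\asymp1$ and its cardinality is $N^2\e^{(2a+o(1))\sqrt n}$. By \eqref{e:Psi}, every $\sigma$ is then a positive multiple of $\delta_a$.

Finally, for $a\in[0,\infty]$ choose $k\to\infty$ with $k\le n/2$ and $k/\sqrt n\to a$. A square of side $\lfloor N\e^{-k}\rfloor$ contributes $o(1)$ to $I_N$. A suitable number of non-adjacent copies therefore realizes any multiple of $\delta_a$. Unions of such families realize all finitely supported measures, and a diagonal argument gives the rest.
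\end{proof}

\end{document}
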